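\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}

\title{Exact analysis of $k$-limited polling systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the two-queue polling model in which both queues receive $k$-limited service. The limits $k_1$ and $k_2$ are arbitrary, arrivals are Poisson, and service and switch-over times are generally distributed (the latter may be zero). We show that the $k_1+k_2$ unknown boundary functions form the unique solution of a Fredholm equation, whose kernel is given explicitly in terms of zeros supplied by Rouch\'e's theorem. This expresses the joint queue-length distribution and the waiting-time distributions through absolutely convergent determinants, at every stable load. Finite means suffice, unless the two queues have the same ratio of arrival rate to service limit; in that case we assume an exponential moment. The kernel remains analytic when one queue becomes critically loaded, which implies that the heavy-traffic expansions of the mean queue lengths converge. Finally, we give a recursive determinant solution for any number of queues with light-tailed service and switch-over times.
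\end{abstract}

\section{Introduction}\label{sect:introduction}

This paper deals with polling systems under the $k$-limited discipline. One server attends to several queues in cyclic order, and leaves queue $i$ once it has served $k_i$ customers there or has emptied it. Such limits prevent a single queue from monopolising the server, and they are used in communication networks \cite{borst}, in production \cite{winands} and at traffic signals \cite{traffic}. Our goal is to find the joint stationary queue-length distribution at an arbitrary stable load.

For disciplines such as exhaustive and gated service this distribution follows from the theory of branching processes \cite{resing}. Limited service has no branching structure, and only special two-queue cases have been solved. The case $k_1=k_2=1$ was treated with singular integral equations and boundary value problems by Eisenberg \cite{eisenberg}, Cohen and Boxma \cite{cohenboxma}, and Boxma and Groenendijk \cite{boxmagroenendijk}. The case in which one limit is infinite was treated in \cite{lee,ozawa,winands}. Boon and Winands \cite{bw} record the model with two general limits as unsolved; see also the survey \cite{borstboxma}. For three or more limited queues we know of no exact solution, even if all limits equal one. Research has therefore concentrated on numerical schemes \cite{blanc,vanvuuren}, tail asymptotics \cite{changdown} and heavy traffic \cite{bw,bw2,bw3}. In particular, \cite{bw} uses singular perturbation to find the leading heavy-traffic behaviour of the two-queue exponential model in which one queue saturates.

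The obstacle is that queue $i$ can lose up to $k_i$ customers per cycle. The functional equation then contains $k_1+k_2$ unknown functions instead of two, and the classical reduction to a scalar boundary value problem no longer applies. The same obstacle arises for random walks in the quarter plane with large steps. For bounded steps, Fayolle and Raschel \cite{fayolleraschel} announce a reduction to a vector boundary value problem, for which they do not expect a closed-form solution in general.

The main contribution of this paper is a solution of the two-queue model for all $k_1$ and $k_2$ (Theorem~\ref{thm:main}). We write down a matrix whose entries are explicit contour integrals and decay geometrically away from those of the identity. We prove that its determinant is non-zero at every stable load, and that Cramer's rule gives the Taylor coefficients of the unknown functions. No constants remain to be determined, and no non-degeneracy condition has to be assumed. The result covers general service and switch-over times, as well as the model without switch-over times of \cite{bw}.

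Two further results are obtained. First, in the regime of \cite{bw} the solution continues analytically across the stability boundary. The heavy-traffic limits of the mean queue lengths are thus the first terms of convergent series (Theorem~\ref{thm:ht}). Second, a system with any number of queues can be solved by a finite recursion of determinants, one for each subset of the queues (Theorem~\ref{thm:N}). That solution is less explicit than the one for two queues.

Several ideas in our approach are classical. Treating a boundary as a source in a homogeneous random walk is Keilson's compensation method \cite{keilson}. Building a Fredholm equation for a quarter plane out of two half-plane problems is familiar for Toeplitz operators \cite{douglashowe,strang}, and the recursion over subsets is modelled on many-particle scattering theory \cite{weinberg,yakubovsky}. For two queues these ideas leave two difficulties. Without exponential moments the generating functions have no evident continuation beyond the unit circles, and the Fredholm equation may have spurious solutions. We remove the first by working on a torus with one radius above and one below one. We remove the second by passing to a complementary domain, as is customary in potential theory: a spurious solution turns out to define an invariant measure of a transient Markov chain on three quarters of the plane.

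Section~\ref{sect:model} describes the model, and Section~\ref{sect:analysis} derives the solution. Section~\ref{sect:ht} treats mean values and heavy traffic, and Section~\ref{sect:N} treats more than two queues. Section~\ref{sect:conclusions} contains final remarks. The longer technical arguments are in the appendices.

\section{Model description and notation}\label{sect:model}

There are two queues, $Q_1$ and $Q_2$. Up to Section~\ref{sect:N}, $i$ denotes one of them and $j=3-i$ the other. Customers arrive at $Q_i$ in a Poisson stream of rate $\lambda_i>0$ and are served in order of arrival. Their service times have Laplace-Stieltjes transform (LST) $\beta_i$ and mean $b_i\in(0,\infty)$. A visit to $Q_i$ ends after $k_i$ services or when $Q_i$ is empty. It is followed by a switch-over time with LST $\sigma_i$ and finite mean. All these variables are independent. We write $\sigma=\sigma_1\sigma_2$, and $s$ for the mean total switch-over time in a cycle. If $s>0$, the server keeps cycling when the system is empty. If $s=0$, it waits for the next arrival and starts a new visit at the queue of that customer, as in \cite{bw}.

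Let $\rho_i=\lambda_ib_i$ and $\rho=\rho_1+\rho_2$. We label the queues so that $\lambda_1/k_1\le\lambda_2/k_2$, and we assume the stability condition \cite{fricker}
\begin{equation}\label{stability}
\rho+s\lambda_2/k_2<1.
\end{equation}
\emph{If $\lambda_1/k_1=\lambda_2/k_2$, we also assume that the service and switch-over times have a finite exponential moment.} With $\bar c=k_1b_1+k_2b_2+s$, we have $\lambda_1\bar c/k_1\le\rho+s\lambda_2/k_2$, so that
\begin{equation}\label{drift1}
\lambda_1\bar c<k_1.
\end{equation}
The stationary number of customers in $Q_i$ is denoted by $N_i$, and the stationary waiting time by $W_i$.

We divide a visit to $Q_i$ into $k_i$ \emph{slots}. In a slot one customer is served if $Q_i$ is non-empty; otherwise the slot is \emph{skipped} and takes no time. A cycle then has $K=k_1+k_2+2$ \emph{phases}: the slots $(i,0),\dots,(i,k_i-1)$ and the switch-overs $(i,k_i)$. The queue lengths $n=(n_1,n_2)$ at the start of a phase, together with the phase, form a Markov chain with transition matrix $P$. When $s=0$, the empty states are absorbing for $P$. The actual system then makes one extra transition, the \emph{idle jump}: if it is empty in phase $(2,k_2)$, a type-$i$ customer is added with probability $\lambda_i/(\lambda_1+\lambda_2)$. We put $\iota=1-\rho$ if $s=0$, and $\iota=0$ otherwise.

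We identify a complex measure on $\Z^2$ with its generating function in $z=(z_1,z_2)$, and write $z^n=z_1^{n_1}z_2^{n_2}$ and
\[
x=\lambda_1(1-z_1)+\lambda_2(1-z_2),\qquad u_i=\beta_i(x)/z_i .
\]
An LST without argument is evaluated at $x$. The letter $C$ denotes finite constants.

\section{Analysis}\label{sect:analysis}

We first show that each group of boundary functions determines the other by polynomial interpolation. This gives a Fredholm equation. We then prove that the equation has no solutions besides the probabilistic one.

\subsection{Balance equations}

Let $f^*_{i,l}(n)$ be the long-run number of times per time unit that phase $(i,l)$ starts with queue lengths $n$. Every $f^*_{i,l}$ has the same total mass $\nu$, the number of cycles per time unit. If $s>0$, then $\nu=(1-\rho)/s$. The \emph{boundary functions} are
\[
A^*_{1,l}(z_2)=f^*_{1,l}(0,z_2),\qquad A^*_{2,l}(z_1)=f^*_{2,l}(z_1,0),\qquad 0\le l<k_i.
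\]
The balance equations state that $f^*$, $A^*$ and $g=-\iota x$ satisfy
\begin{subequations}\label{balance}
\begin{align}
f_{i,l+1}&=u_if_{i,l}+(1-u_i)A_{i,l}(z_j),\qquad 0\le l<k_i,\label{balance1}\\
f_{2,0}&=\sigma_1f_{1,k_1},\qquad f_{1,0}=\sigma_2f_{2,k_2}+g.\label{balance2}
\end{align}
\end{subequations}
The term $-\iota x$ accounts for the idle jumps, which occur at rate $\iota(\lambda_1+\lambda_2)$.

We shall consider \eqref{balance} for general $A_i=(A_{i,l})_{l<k_i}$ and $g$. Define
\[
R_iA_i=(1-u_i)\sum_{l<k_i}u_i^{k_i-1-l}A_{i,l}(z_j),\qquad D=1-\sigma u_1^{k_1}u_2^{k_2}.
\]
Going once around the cycle gives
\begin{equation}\label{cycle}
Df_{i,k_i}=R_iA_i+u_i^{k_i}G_i,\qquad G_1=\sigma_2R_2A_2+g,\quad G_2=\sigma_1\big(R_1A_1+u_1^{k_1}g\big).
\end{equation}
Wherever $D\ne0$, the system \eqref{balance} therefore has a unique solution. We denote it by $f[A_1,A_2,g]$. The problem is to find $A^*$.

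\subsection{Choice of the contours}

For $r=(r_1,r_2)$ with $r_1>1>r_2>0$, let $\xi$ be the value of $x$ at $z=r$, and let $\omega_i=r_i/\beta_i(\xi)$. For $|z|\le1$, let $\Theta(z)$ be the value of $\sigma\beta_2^{k_2}$ when $z_2=z$ and $z_1$ is the root of $z_1=\beta_1(x)$ in the closed unit disc. Consider the following conditions.
\begin{enumerate}
\item[R1.] All LSTs are finite in a neighbourhood of $\xi$, $\omega_2<1<\omega_1$, and $\lambda_i\omega_i|\beta_i'(\xi)|<1$ for $i=1,2$.
\item[R2.] $\sigma(\xi)<\omega_1^{k_1}\omega_2^{k_2}$.
\item[R3.] $\Theta(z)\ne z^{k_2}$ for $r_2\le|z|<1$.
\end{enumerate}
We call $r$ \emph{admissible} if R3 holds, and R1 and R2 hold at every point other than $(1,1)$ of the segment from $(1,1)$ to $r$.

\begin{lemma}\label{lem:radii}
Admissible radii exist.
\end{lemma}
\begin{proof}
By \eqref{drift1} we can choose $\vartheta>0$ with $\vartheta(k_1/\lambda_1-\bar c)>k_2/\lambda_2-\bar c$. If $\lambda_1/k_1<\lambda_2/k_2$, we take $\vartheta<1$. Let $r=(1+\vartheta\varepsilon/\lambda_1,\,1-\varepsilon/\lambda_2)$. Then $\xi=(1-\vartheta)\varepsilon$, which is positive except in the case where we assumed an exponential moment. As $\varepsilon\downarrow0$, we have $\lambda_i\omega_i|\beta_i'(\xi)|\to\rho_i$ and
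\begin{gather*}
\frac{\log\omega_1}{\varepsilon}\to\frac{\rho_1+\vartheta(1-\rho_1)}{\lambda_1}>0,\qquad
\frac{\log\omega_2}{\varepsilon}\to-\frac{1-\rho_2+\vartheta\rho_2}{\lambda_2}<0,\\
\frac1\varepsilon\log\frac{\omega_1^{k_1}\omega_2^{k_2}}{\sigma(\xi)}\to\vartheta\Big(\frac{k_1}{\lambda_1}-\bar c\Big)-\Big(\frac{k_2}{\lambda_2}-\bar c\Big)>0.
\end{gather*}
So R1 and R2 hold for all small $\varepsilon$.

The function $\Theta(z)=\sum_p\Theta_pz^p$ is the probability generating function (PGF) of the number of type-2 arrivals during $k_2$ type-2 services, both switch-overs, and the type-1 busy periods generated by these. Hence all $\Theta_p$ are positive, and $\Theta'(1)=\lambda_2(k_2b_2+s)/(1-\rho_1)<k_2$ by \eqref{stability}. A random walk that starts at $0$ and has step PGF $z^{-k_2}\Theta(z)$ thus becomes negative almost surely. For $0\le p<k_2$, let $\eta_p\ge\Theta_p$ be the probability that its first negative value is $p-k_2$.

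Suppose that $|z|<1$ and $\Theta(z)=z^{k_2}$. Then $z\neq0$, and optional stopping gives $z^{k_2}=\sum_p\eta_pz^p$. Division by $z-1$ yields $\sum_{p<k_2}(\eta_0+\dots+\eta_p)z^p=0$. This is impossible if $k_2=1$. Otherwise we use the Enestr\"om-Kakeya theorem: the zeros of a polynomial with positive coefficients $c_p$ have modulus at most $\max_p c_{p-1}/c_p$. It gives
\begin{equation}\label{kakeya}
|z|\le1-\min_{1\le p<k_2}\Theta_p.
\end{equation}
So R3 also holds for small $\varepsilon$.
\end{proof}

Fix an admissible $r$. The \emph{torus} is the set $|z_1|=r_1$, $|z_2|=r_2$. On it $\operatorname{Re}x\ge\xi$, so that $D\ne0$ by R2.

A service at $Q_i$ multiplies the expectation of $r^n$ by $1/\omega_i$, and a switch-over multiplies it by $\sigma_i(\xi)$. By R2 the product of these factors over a cycle equals $\gamma^K$ for some $\gamma<1$. We can therefore choose constants $\varphi_{i,l}\ge1$ such that the function $\varphi=\varphi_{i,l}\,r^n$ of the state has the following property:
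\begin{equation}\label{lyapunov}
\text{one step multiplies the expectation of $\varphi$ by }
\begin{cases}
\gamma&\text{in a service or switch-over,}\\
\gamma\omega_2<\gamma&\text{in a skipped slot of $Q_2$,}\\
\gamma\omega_1&\text{in a skipped slot of $Q_1$.}
\end{cases}
\end{equation}
In the actual system $\varphi$ is bounded on the states where a slot of $Q_1$ is skipped or an idle jump occurs, because $n_1=0$ there and $r_2<1$. The expected value of $\varphi$ after one step is thus at most $\gamma\varphi+C$, and it follows that $\sum f^*\varphi<\infty$. The same argument applies to slightly larger radii. Hence $f^*$ is analytic in a neighbourhood of the bidisc $|z_1|\le r_1$, $|z_2|\le r_2$.

\subsection{The half-plane problems}\label{sect:halfplane}

Fix $z_j$ with $|z_j|=r_j$. For $|w|\le\omega_i$, the map $z_i\mapsto w\beta_i(x)$ is a contraction of the disc $|z_i|\le r_i$, by R1. Its fixed point $\zeta_i(w,z_j)$ is analytic and satisfies $|\zeta_i|\le|w|r_i/\omega_i$. We regard functions of $z_i$ as functions of $w$ through the substitution $z_i=\zeta_i(w,z_j)$, under which $u_i=1/w$. Put
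\[
\kappa_i(w,z_j)=w^{k_i}-\sigma u_j^{k_j},\qquad A_i(w,z_j)=\sum_{l<k_i}A_{i,l}(z_j)w^l .
\]
Then \eqref{cycle} becomes
\begin{equation}\label{kernelw}
\kappa_if_{i,k_i}=(w-1)A_i(w,z_j)+G_i.
\end{equation}
By R2 we have $|\sigma u_j^{k_j}|\le\sigma(\xi)\omega_j^{-k_j}<\omega_i^{k_i}$. By Rouch\'e's theorem, $\kappa_i$ has exactly $k_i$ zeros $v_1,\dots,v_{k_i}$ in $|w|<\omega_i$, counted with multiplicity. None of them equals $1$. For $i=2$ this is because $\omega_2<1$. For $i=1$ it follows from R3, since $\kappa_1(1,z_2)=1-z_2^{-k_2}\Theta(z_2)$.

For a function $G$ that is analytic in $|z_i|\le r_i$, let $H_iG$ be the polynomial in $w$ of degree less than $k_i$ that interpolates $G/(1-w)$ at these zeros. If the zeros are simple, then
\begin{equation}\label{lagrange}
H_iG=\sum_{p=1}^{k_i}\frac{G\big|_{z_i=\zeta_i(v_p,z_j)}}{1-v_p}\prod_{p'\ne p}\frac{w-v_{p'}}{v_p-v_{p'}}.
\end{equation}
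In general, with $V(w)=\prod_p(w-v_p)$, Hermite's formula gives
\begin{equation}\label{hermite}
H_iG=\frac1{2\pi\ii}\oint_\Gamma\frac{G\big|_{z_i=\zeta_i(v,z_j)}}{1-v}\,\frac{V(v)-V(w)}{(v-w)V(v)}\,dv .
\end{equation}
Here $\Gamma$ is a circle $|v|=\omega'$, with $\omega'$ slightly below $\omega_i$, together with a small clockwise circle around $1$ if $i=1$. The coefficients of $V$ are analytic in $z_j$, because the power sums of the zeros are contour integrals. All our inequalities are strict, so one contour $\Gamma$ serves for all $z_j$ in an annulus around $|z_j|=r_j$. We identify $H_iG$ with the vector of its $k_i$ coefficients.

\begin{lemma}\label{lem:halfplane}
Let $A_1$, $A_2$ and $g$ be analytic near the torus, and suppose that the Laurent series of $A_j$ and $g$ contain no negative powers of $z_i$. Then $f=f[A_1,A_2,g]$ contains no negative powers of $z_i$ if and only if $A_i=H_iG_i$. In that case $f_{i,l}=A_{i,l}$ at $z_i=0$, for all $l<k_i$.
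\end{lemma}
\begin{proof}
By continuity we may disregard the finitely many $z_j$ on the circle for which $\beta_i(x)$ vanishes at $z_i=0$. For any other $z_j$, the function $\zeta_i$ maps $|w|<\omega_i$ conformally onto
\[
\Omega=\{z_i:|z_i|<r_i,\ |z_i|<\omega_i|\beta_i(x)|\},
\]
with inverse $w=z_i/\beta_i(x)$. The set $\Omega$ contains $0$. It also contains all zeros of $D$ in the disc $|z_i|\le r_i$, since $D=0$ implies $|u_i|^{-k_i}=|\sigma u_j^{k_j}|<\omega_i^{k_i}$.

By \eqref{cycle}, $f_{i,k_i}$ is analytic at the points of the disc outside $\Omega$. By \eqref{kernelw}, it is analytic in $\Omega$ if and only if $(w-1)A_i+G_i$ vanishes at the zeros of $\kappa_i$, with their multiplicities. This is the condition $A_i=H_iG_i$.

If $f_{i,k_i}$ is analytic in the disc, then \eqref{balance} shows that $f_{j,0},\dots,f_{j,k_j}$ and $f_{i,0}$ are analytic as well, and that the remaining $f_{i,l}$ can only have a pole at $0$. Near $0$, Equation \eqref{balance1} reads $f_{i,l}=wf_{i,l+1}+(1-w)A_{i,l}$. Backward induction on $l$ shows that there is no pole and that the value at $0$ is $A_{i,l}$.
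\end{proof}

\subsection{The Fredholm equation}

Let $\Pi$ delete the negative powers from a Laurent series on $|z_j|=r_j$. For a pair $A=(A_1,A_2)$ of vectors of power series, define
\[
TA=\big(\Pi H_1(\sigma_2R_2A_2),\ \Pi H_2(\sigma_1R_1A_1)\big),\qquad \ell(A)=\sum_{l<k_2}A_{2,l}(1).
\]
We also need the two fixed pairs
\[
d=-\big(\Pi H_1(x),\ \Pi H_2(\sigma_1u_1^{k_1}x)\big),\qquad e=\big(\Pi H_1(1/z_2),\ 0\big).
\]
Lemma~\ref{lem:halfplane} applies to $f^*$ for both values of $i$, and gives
\begin{equation}\label{fredholm}
A^*=TA^*+\iota d.
\end{equation}

We use the coordinates $A_{i,l}(z_j)=\sum_{p\ge0}a_{(i,l,p)}(z_j/r_j)^p$, and regard $A$ as an element of $\ell^1$. The entries of $T$ are zero unless the row and the column belong to different queues, and then
\begin{equation}\label{entries}
T_{(i,l,p),(j,m,n)}=[w^l]\,\frac1{2\pi\ii}\oint_{|z_j|=r_j}H_i\Big(\sigma_j(1-u_j)u_j^{k_j-1-m}\Big(\frac{z_i}{r_i}\Big)^{n}\Big)\Big(\frac{r_j}{z_j}\Big)^{p}\frac{dz_j}{z_j},
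\end{equation}
where $[w^l]$ extracts the coefficient of $w^l$.

\begin{lemma}\label{lem:decay}
There is a $q<1$ such that the entry \eqref{entries} is $\O(q^{p+n})$, and the coordinates of $d$, $e$ and $\ell$ with index $(i,l,p)$ are $\O(q^p)$.
\end{lemma}
\begin{proof}
On $\Gamma$ we have $|\zeta_i|\le r_i\omega'/\omega_i<r_i$ when $|z_j|=r_j$. So for $q<1$ close to $1$, we have $|\zeta_i|\le qr_i$ on $\Gamma$ throughout the annulus $r_j\le|z_j|\le r_j/q$. By \eqref{hermite}, the function $H_i(\cdots)$ in \eqref{entries} is analytic and $\O(q^n)$ in this annulus. Moving the contour to $|z_j|=r_j/q$ gives the factor $q^p$. The same shift deals with $d$ and $e$. The non-zero coordinates of $\ell$ are $r_1^{-p}$.
\end{proof}

We use the classical theory of infinite determinants; see, e.g., \cite{ggk}. If the entries of $M-I$ are absolutely summable, then the determinants of the finite sections of $M$ converge to a limit $\det M$. This limit is the absolutely convergent sum of all finite principal minors of $M-I$, the empty minor being $1$. It is non-zero if and only if $M$ is injective on $\ell^1$. In that case $M$ is invertible and Cramer's rule holds.

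\subsection{Excluding spurious solutions}

In passing to \eqref{fredholm} we discarded the information that $H_iG_i$ has no negative powers. The next proposition shows that nothing was lost. It also shows that $e$ is not in the range of $I-T$.

\begin{proposition}\label{prop:exterior}
Suppose that $A\in\ell^1$ and $c\in\mathbb{C}$ satisfy $A=TA+ce$. Then $c=0$. Moreover, $f=f[A_1,A_2,0]$ is supported on $\Z_+^2$, has boundary functions $A$, and satisfies $f=fP$ and $\sum|f|\varphi<\infty$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:decay}, $A_{i,l}$ is analytic in a neighbourhood of $|z_j|\le r_j$. Define
\begin{align*}
\hat A_1&=H_1(\sigma_2R_2A_2+c/z_2),& f'&=f[\hat A_1,A_2,c/z_2],\\
\hat A_2&=H_2(\sigma_1R_1A_1),& f''&=f[A_1,\hat A_2,0].
\end{align*}
The hypothesis says that $A_i=\Pi\hat A_i$. By Lemma~\ref{lem:halfplane}, $f'$ is supported on $\{n_1\ge0\}$ and $f''$ on $\{n_2\ge0\}$. Their difference
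\[
h=f'-f''=f[\hat A_1-A_1,\ A_2-\hat A_2,\ c/z_2]
\]
is therefore supported on $\mathcal{L}=\{n:n_1\ge0\text{ or }n_2\ge0\}$. It is analytic near the torus, so $\sum|h|\varphi<\infty$.

On the half-line $\{n_1=0,\,n_2<0\}$ we have $h=f'$. By Lemma~\ref{lem:halfplane}, the restriction of $h_{1,l}$ to this half-line is the negative part of $\hat A_{1,l}$, which is $\hat A_{1,l}-A_{1,l}$. In the same way, the restriction of $h_{2,l}$ to $\{n_2=0,\,n_1<0\}$ is $A_{2,l}-\hat A_{2,l}$.

Now introduce a Markov chain $X_t$ on $\mathcal{L}$, with the same phases and transition matrix $\tilde P$. It skips a slot of $Q_1$ only on the first half-line, and a slot of $Q_2$ only on the second. In all other slots it performs a service, even if this makes a queue length negative. The equations \eqref{balance} for $h$ say precisely that
\begin{equation}\label{exterior}
h=h\tilde P+c\,\chi,
\end{equation}
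where $\chi$ is the unit mass at $n=(0,-1)$ in phase $(1,0)$.

Let $\mathcal{L}_-$ be the part of $\mathcal{L}$ where $n_2<0$. There $n_1\ge0$, so $\varphi\ge1$ on $\mathcal{L}_-$. Outside $\mathcal{L}_-$ no slot of $Q_1$ is skipped, so $\tilde P\varphi\le\gamma\varphi$ there by \eqref{lyapunov}. Hence $\psi=\min(\varphi,1)$ satisfies $\tilde P\psi\le\psi$ everywhere. Iterating \eqref{exterior} and integrating against $\psi$ gives
\[
|c|\sum_{t\ge0}\E_\chi\psi(X_t)\le2\sum|h|\psi<\infty.
\]
The sum on the left is at least the expected time spent in $\mathcal{L}_-$, which is infinite by Lemma~\ref{lem:exit} in Appendix~\ref{app:saturated}. So $c=0$.

Next we show that all states are transient. Every cycle of $X_t$ contains a service, during which any number of type-2 customers may arrive. So from any state the chain can reach a state with $\varphi<1$. From there, $\gamma^{-t}\varphi(X_t)$ is a non-negative supermartingale until $\mathcal{L}_-$ is entered. With positive probability it never reaches $1$. On that event $\mathcal{L}_-$ is never entered and $\varphi(X_t)\to0$, so every state is visited only finitely often.

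It follows that $\tilde P^t(m,n)\to0$ for all states $m$ and $n$. Also $\tilde P^t(m,n)\psi(n)\le\psi(m)\le\varphi(m)$. Dominated convergence in $h(n)=\sum_mh(m)\tilde P^t(m,n)$ now gives $h=0$. Hence $\hat A_i=A_i$ and $f'=f''=f$. This measure is supported on both half-planes and has boundary functions $A$, so \eqref{balance} reads $f=fP$.
\end{proof}

Since $r_2<1$, the condition $\sum|f|\varphi<\infty$ still allows $f$ to grow exponentially in $n_2$. Condition R3 rules this out.

\begin{proposition}\label{prop:summable}
If a complex measure $f$ on the state space of $P$ satisfies $f=fP$ and $\sum|f|\varphi<\infty$, then it is a multiple of the stationary distribution of $P$.
\end{proposition}

The proof is given in Appendix~\ref{app:saturated}.

\subsection{Main result}

Let $M=I-T+e\ell$, where $e\ell$ is the rank-one operator $A\mapsto\ell(A)e$, and let
\[
y=\begin{cases}\big(k_2(1-\rho)/s-\lambda_2\big)\,e&\text{if }s>0,\\ (1-\rho)\,d&\text{if }s=0.\end{cases}
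\]
Write $M_\alpha$ for the matrix $M$ with column $\alpha$ replaced by $y$.

\begin{theorem}\label{thm:main}
Under the assumptions of Section~\ref{sect:model}, $\det M\ne0$ for every admissible $r$. The power series
\begin{equation}\label{cramer}
A_{i,l}(z_j)=\sum_{p=0}^\infty\frac{\det M_{(i,l,p)}}{\det M}\Big(\frac{z_j}{r_j}\Big)^p,\qquad i=1,2,\quad 0\le l<k_i,
\end{equation}
converge on the closed unit disc. They equal the boundary functions $A^*_{i,l}$ if $s>0$, and differ from them by one common constant if $s=0$. Let $f=f[A_1,A_2,-\iota x]$, as given by \eqref{cycle} and \eqref{balance}, and let $L_i=\sum_{l<k_i}(f_{i,l+1}-A_{i,l})$. Then for $|z_1|,|z_2|\le1$, with removable singularities filled in,
\begin{equation}\label{jointpgf}
\E\big[z_1^{N_1}z_2^{N_2}\big]=\frac{(1-z_1)L_1(z_1,z_2)+(1-z_2)L_2(z_1,z_2)}{\lambda_1(1-z_1)+\lambda_2(1-z_2)},
\end{equation}
and for $0\le\theta\le\lambda_1$ and $0\le\theta\le\lambda_2$, respectively,
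\begin{equation}\label{waiting}
\E\big[e^{-\theta W_1}\big]=\frac{L_1(1-\theta/\lambda_1,1)}{\lambda_1\beta_1(\theta)},\qquad
\E\big[e^{-\theta W_2}\big]=\frac{L_2(1,1-\theta/\lambda_2)}{\lambda_2\beta_2(\theta)}.
\end{equation}
Solving the section of $MA=y$ formed by the $(k_1+k_2)n$ indices with $p<n$ gives $A$ with an $\ell^1$-error $\O(q^n)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:decay} the entries of $M-I$ are absolutely summable. Suppose that $MA=0$, that is, $A=TA-\ell(A)e$. By Propositions~\ref{prop:exterior} and~\ref{prop:summable}, $\ell(A)=0$ and $A$ is a multiple of the boundary vector of the stationary distribution of $P$. That distribution gives positive mass to the empty states, so $\ell$ is positive on its boundary vector. Hence $A=0$, and $\det M\ne0$.

Slots of $Q_i$ occur at rate $k_i\nu$, and services at rate $\lambda_i$. The remaining slots are skipped, so
\begin{equation}\label{flow}
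\sum_{l<k_i}A^*_{i,l}(1)=k_i\nu-\lambda_i.
\end{equation}
If $s>0$, then \eqref{fredholm} and \eqref{flow} give $MA^*=y$. If $s=0$, the measure with all $f_{i,l}=1$ is invariant for $P$. Its boundary vector $\mathbf 1$ satisfies $\mathbf 1=T\mathbf 1$ and $\ell(\mathbf 1)=k_2$. So $A=A^*-\ell(A^*)\mathbf 1/k_2$ satisfies $MA=y$. Subtracting a constant from all $A_{i,l}$ subtracts the same constant from all $f_{i,l}$, and leaves $L_i$ unchanged. Cramer's rule now gives \eqref{cramer}. The error bound holds because $M$ is invertible and the truncation changes $M$ and $y$ by $\O(q^n)$ in norm.

It remains to pass to arbitrary epochs. Formula \eqref{jointpgf} is due to Boxma, Kella and Kosi\'nski \cite{bkk}; we include the short argument. The function $L_i$ is $\lambda_i$ times the PGF of the queue lengths just after a departure from $Q_i$. At service beginnings the corresponding function is $L_i/u_i$. Adding the contributions of services, switch-overs and idle periods gives
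\[
x\,\E\big[z_1^{N_1}z_2^{N_2}\big]=\sum_i\frac{L_i}{u_i}(1-\beta_i)+\sum_if^*_{i,k_i}(1-\sigma_i)+\iota x .
\]
By \eqref{balance}, the last two terms add up to $\sum_i(f^*_{i,k_i}-f^*_{i,0})=\sum_i(1-1/u_i)L_i$. Since $\beta_i/u_i=z_i$, this proves \eqref{jointpgf}. Finally, the customers that a departing customer leaves behind in its own queue are those who arrived during its sojourn time. This gives \eqref{waiting}.
\end{proof}

\section{Mean queue lengths and heavy traffic}\label{sect:ht}

The functions $A_{2,l}$ are analytic beyond the unit circle. We first show that they alone determine the mean queue lengths, and hence the mean waiting times $\E[W_i]=\E[N_i]/\lambda_i-b_i$. For statements about means we assume that service and switch-over times have finite second moments.

\paragraph{The first queue.}
Set $z_2=1$ and $|w|\le1$ in \eqref{kernelw}. Then $\sigma u_2^{k_2}$ is a PGF in $w$ with positive coefficients and mean $\lambda_1(k_2b_2+s)/(1-\rho_1)$, which is less than $k_1$ by \eqref{drift1}. So $\kappa_1(w,1)$ has exactly $k_1-1$ zeros in $|w|<1$ \cite{rouche}. The polynomial $A_1(w,1)$ interpolates $G_1/(1-w)$ at these zeros. By \eqref{flow} it also satisfies
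\[
A_1(1,1)=k_1\big(\lambda_2+\ell(A)\big)/k_2-\lambda_1;
\]
this relation is not affected by the additive constant in Theorem~\ref{thm:main}. These $k_1$ conditions determine $A_1(w,1)$. Then \eqref{cycle} and \eqref{balance} give $L_1(z_1,1)$ and $L_2(z_1,1)$, and $\E[z_1^{N_1}]=L_1(z_1,1)/\lambda_1$.

At $z_1=1$ both sides of \eqref{cycle} vanish, and $D(z_1,1)$ has derivative $k_1-\lambda_1\bar c>0$. The derivatives $\partial_1L_1(1,1)=\lambda_1\E[N_1]$ and $\partial_1L_2(1,1)$ thus follow from a second-order Taylor expansion. Like the probabilities $\P(N_1=n)$, they are continuous linear functions of $(A_2,\lambda_2,\iota)$ plus a constant. Their coefficients do not depend on $\lambda_2$, because $x$ does not when $z_2=1$.

\paragraph{The second queue.}
For small $\theta\ge0$, take $z_1=\beta_1(\theta)$ and choose $z_2$ such that $x=\theta$. On this curve $u_1=1$, so $R_1A_1=0$ and $A_1$ drops out of \eqref{cycle}. Write $w_2=z_2/\beta_2(\theta)$, so that
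\[
1-w_2=\frac{\theta-\sum_i\lambda_i(1-\beta_i(\theta))}{\lambda_2\beta_2(\theta)}.
\]
From \eqref{cycle} and $(w_2-1)L_2=f_{2,0}-f_{2,k_2}$, the value $F(\theta)$ of $L_2$ on the curve is
\begin{equation}\label{curve}
F(\theta)=\frac{(1-\sigma(\theta))\,A_2(w_2,z_1)}{\sigma(\theta)-w_2^{k_2}}\quad\text{if }s>0,\qquad
F(\theta)=\frac{(1-\rho)\theta}{1-w_2}\quad\text{if }s=0.
\end{equation}
By \eqref{jointpgf}, $\partial_2L_2(1,1)=\lambda_2\E[N_2]$. The chain rule then gives
\begin{equation}\label{meanN2}
(1-\rho_1)\E[N_2]=-F'(0)-b_1\,\partial_1L_2(1,1).
\end{equation}

\paragraph{Heavy traffic.}
We turn to the regime of \cite{bw}. Fix $\lambda_1$ and all distributions, and let $\lambda_2^*=(1-\rho_1)/(b_2+s/k_2)$ be the critical value of $\lambda_2$.

\begin{theorem}\label{thm:ht}
Suppose that $\lambda_1/k_1<\lambda_2^*/k_2$, and let $\lambda_2=\lambda_2^*-\delta$. For small $\delta>0$, each probability $\P(N_1=n)$ is given by a convergent power series in $\delta$. If the service and switch-over times have finite second moments, the same is true of $\E[N_1]$ and $\delta\,\E[N_2]$.
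\end{theorem}
\begin{proof}
Inequality \eqref{drift1} and the three limits in the proof of Lemma~\ref{lem:radii} remain strict at $\delta=0$. The bound \eqref{kakeya} is also valid at $\delta=0$, since a random walk with zero mean becomes negative almost surely. So one $r$, with $\xi>0$, is admissible for all small $\delta\ge0$.

For complex $\delta$ near $0$ we still have $\operatorname{Re}x>0$ on the bidisc, and the strict inequalities of Section~\ref{sect:halfplane} persist. Hence the entries of $M$ and $y$ are analytic in $\delta$, and Lemma~\ref{lem:decay} holds uniformly. The function $\det M$ is analytic, and it is non-zero for real $\delta>0$. So $A=M^{-1}y$ is a meromorphic $\ell^1$-valued function near $\delta=0$.

The cycle rate $\nu$ is bounded: by $1/s$ if $s>0$, and by $\lambda_1+\lambda_2$ if $s=0$, as every cycle then contains a service. Every coordinate of $A$ therefore stays bounded as $\delta\downarrow0$. It follows that $A$ has no pole and is analytic at $0$. So are $\P(N_1=n)$, $\E[N_1]$ and $\partial_1L_2(1,1)$, by the discussion of the first queue.

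In \eqref{curve}, divide the numerator and the denominator by $\theta$ and expand both to first order in $\theta$. All four coefficients are analytic in $\delta$. The constant term of the denominator is $k_2(1-\rho)/\lambda_2-s$ if $s>0$, and $(1-\rho)/\lambda_2$ if $s=0$. In both cases it has a simple zero at $\delta=0$. The constant term of the numerator also vanishes there, since $F(0)=\lambda_2$. Hence $F'(0)$ has at most a simple pole, and \eqref{meanN2} completes the proof.
\end{proof}

For $s=0$, Equations \eqref{curve} and \eqref{meanN2} give
\[
(1-\rho)\E[N_2]\to\frac{\lambda_1\beta_1''(0)+\lambda_2^*\beta_2''(0)}{2b_2}.
\]
For exponential service times with rates $\mu_i$ this equals $1-\rho_1+\mu_2\lambda_1/\mu_1^2$, the mean of the exponential limit found in \cite{bw}.

\section{More than two queues}\label{sect:N}

Consider now $N$ queues in cyclic order, with the obvious extension of the notation. We assume that $s>0$, that $\rho+s\lambda_i/k_i<1$ for all $i$, and that all service and switch-over times have a finite exponential moment. Let $\pi$ be the stationary distribution of the queue lengths at the start of a visit to $Q_1$. It determines the other phases through the balance equations. The proof of \eqref{jointpgf} and \eqref{waiting} then applies with $N$ terms instead of two.

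For $J\subseteq[N]=\{1,\dots,N\}$, let $P_J$ be the one-cycle transition matrix on $\Z^N$ of the chain that skips a slot of $Q_i$ if and only if $i\in J$ and $n_i=0$. On generating functions a slot of $Q_i$ acts as
\begin{equation}\label{slot}
f\mapsto u_if+1_{\{i\in J\}}(1-u_i)E_if,
\end{equation}
where $E_i$ extracts the constant term in $z_i$. Matrices act from the right on the space of measures with $\sum_n|f(n)|r^n<\infty$. Here $r_i=e^{\varepsilon b_i}$, and $\varepsilon>0$ is small.

Fix an enumeration of the subsets of $[N]$ in which every set comes after its proper subsets. Define recursively
\begin{equation}\label{recursion}
F_J=(I-P_J)Z_J,\qquad Z_J=\prod_{J'\subsetneq J}F_{J'}^{-1},
\end{equation}
where the factors are taken in the order of the enumeration. In particular, $F_\emptyset$ is multiplication by $1-\sigma\prod_iu_i^{k_i}$.

Let $\cC_J$ be the class of matrices $X$ that are invariant under shifts of the coordinates outside $J$ and satisfy, for some $\eta>0$,
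\[
|X(m,n)|\,r^{n-m}\le C\exp\Big(-\eta|m-n|-\eta\sum_{i\in J}|m_i|\Big).
\]
Taking generating functions in the coordinates outside $J$ turns $X\in\cC_J$ into a matrix indexed by $\Z^J$. After rescaling by the weights, its entries decay geometrically. So whenever $I+X$ is invertible, its inverse is given by contour integrals of ratios of convergent determinants.

\begin{theorem}\label{thm:N}
For all sufficiently small $\varepsilon>0$ the following holds. We have $F_J-I\in\cC_J$ for every $J$, and $F_J$ is invertible for $J\ne[N]$. Let $y$ be the row of $Z_{[N]}$ indexed by $n=0$, and define $M$ by $fM=fF_{[N]}+\big(\sum_{n\in\Z_+^N}f(n)\big)y$. Then $M-I\in\cC_{[N]}$, $\det M\ne0$, and
\[
\pi(n)=\frac{\det M_n}{\det M},\qquad n\in\Z_+^N,
\]
where $M_n$ is $M$ with row $n$ replaced by $y$.
\end{theorem}

The proof is given in Appendix~\ref{app:N}.

\section{Final remarks and suggestions for further research}\label{sect:conclusions}

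\paragraph{Interpretation.}
Suppose that $Q_2$ never runs out of customers. Then $Q_1$ is the $k_1$-limited vacation queue that appears as a limit in \cite{bw}. In the actual system some slots of $Q_2$ are skipped, and $R_2A_2$ is the correction that removes the corresponding fictitious services. The operator $H_1$ computes how this correction changes the skipped slots of $Q_1$, and $H_2$ does the reverse. Equation \eqref{fredholm} requires the two answers to be consistent. For $k_1=k_2=1$ the sum \eqref{lagrange} has a single term, and one recovers the relation on the zeros of the kernel from which the boundary value problems of \cite{cohenboxma,boxmagroenendijk} start.

\paragraph{Scope of the solution.}
Our formulas involve infinite determinants. We do not claim that these reduce to finitely many quadratures, and we have not studied their numerical performance. For two queues, the only stable case that is not covered is $\lambda_1/k_1=\lambda_2/k_2$ without an exponential moment. No torus with $\xi>0$ then satisfies R2. For $N\ge3$ the kernel is itself built from the determinants of smaller systems.

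\paragraph{Further research.}
The moment assumption for $N\ge3$ may be unnecessary when the ratios $\lambda_i/k_i$ are distinct, as it is for two queues. The zeros of $\det M$ in the complex $\delta$-plane also deserve study, since they are the only possible poles of the solution in the region where the kernel is analytic. Finally, the proof of Proposition~\ref{prop:exterior} uses little of the polling structure. It may extend to other random walks in the quarter plane with large backward steps.

\appendix
\section*{Appendix}
\section{The system with a saturated second queue}\label{app:saturated}

Let $P_1$ be the transition matrix of the chain $X_t$ on $\{n_1\ge0\}$ that skips a slot of $Q_1$ when $n_1=0$ and never skips a slot of $Q_2$. Write $n_1(t)$ and $n_2(t)$ for its coordinates. The conditional absolute first moments of its increments are bounded. Optional stopping therefore applies to the linear functions below at any stopping time with finite mean.

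Put $Y=n_2+n_1\lambda_2b_1/(1-\rho_1)$. The expected increment of $Y$ is zero in every slot of $Q_1$, whether it is skipped or not. Over the other phases of a cycle the expected increments add up to $-m$, where
\[
m=k_2-\lambda_2(k_2b_2+s)/(1-\rho_1)>0
\]
by \eqref{stability}. Hence
\begin{equation}\label{martingale}
Y_t+mt/K+(\text{a function of the phase})\quad\text{is a martingale.}
\end{equation}

\begin{lemma}\label{lem:exit}
Start $X_t$ at $(0,-1)$ in phase $(1,0)$. Then the first time at which $n_2\ge0$ has infinite mean. The same holds for the chain $\tilde P$ of Proposition~\ref{prop:exterior}, which coincides with $P_1$ until that time.
\end{lemma}
\begin{proof}
With positive probability there are no arrivals during the first $p$ cycles, and the chain reaches $(0,-1-pk_2)$. If the mean were finite from that state, then \eqref{martingale} would bound the expected value of $Y$ at the stopping time by $C-pk_2$, with $C$ independent of $p$. But $Y\ge0$ at that time. For large $p$ this is a contradiction.
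\end{proof}

Let $\cS$ be the set of states with $n_1=0$ and phase $(1,k_1-1)$, and let $\tau=\min\{t\ge1:X_t\in\cS\}$. After a skipped slot, the rest of that visit is skipped too, so the chain passes through $\cS$. On $\{\tau\ge t\}$, at most $k_1$ of the first $t$ steps are therefore skipped slots. In all other steps $n_1$ plus a suitable function of the phase has drift $(\lambda_1\bar c-k_1)/K$, which is negative by \eqref{drift1}. Foster's argument and \eqref{lyapunov} give, respectively,
\begin{equation}\label{taubounds}
\E[\tau]\le C\big(1+n_1(0)\big),\qquad \E\big[\varphi(X_t);\,\tau\ge t\big]\le\omega_1^{k_1}\gamma^t\varphi(X_0).
\end{equation}

Start the chain in $\cS$ with $n_2=0$, and let $\Lambda(z)=\E[z^{n_2(\tau)}]$. By \eqref{taubounds}, this series converges absolutely on the annulus $r_2\le|z|\le1$, and $\E|n_2(\tau)|<\infty$.

\begin{lemma}\label{lem:Lambda}
The function $(1-\Lambda(z))/(1-z)$, extended by continuity to $z=1$, has no zeros in $r_2\le|z|\le1$.
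\end{lemma}
\begin{proof}
At $z=1$ its value is $\E[n_2(\tau)]=-m\E[\tau]/K\ne0$, by \eqref{martingale}. The variable $n_2(\tau)$ takes both of the values $-k_2$ and $1-k_2$ with positive probability. So $|\Lambda|<1$ on the rest of the unit circle.

Now let $r_2\le|z_2|<1$. Replace $r$ by the point on the segment from $(1,1)$ to $r$ whose second coordinate is $|z_2|$. This point is admissible as well. Let $\mu$ be the expected occupation measure of the chain at the times $0,\dots,\tau-1$. By \eqref{taubounds}, its generating functions are analytic in $|z_1|<r_1$. They satisfy \eqref{balance} with $A_2=0$, $g=0$ and $A_{1,l}=\mu_{1,l}(0,z_2)$, except for an additional term $1-\Lambda(z_2)$ in phase $(1,k_1-1)$. Moreover, $A_{1,k_1-1}=1$. As in \eqref{kernelw}, we obtain
\[
\kappa_1\,\mu_{1,k_1}=(w-1)A_1(w,z_2)+\big(1-\Lambda(z_2)\big)w^{k_1-1}.
\]
The right-hand side is a monic polynomial in $w$ of degree $k_1$ that vanishes at the zeros of $\kappa_1$. So it equals $\prod_p(w-v_p)$. The finitely many exceptional $z_2$ in the proof of Lemma~\ref{lem:halfplane} are again covered by continuity. Setting $w=1$ gives $1-\Lambda(z_2)=\prod_p(1-v_p)$, which is non-zero by R3.
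\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:summable}]
Let $A$ be the boundary vector of $f$, and let $S=fP-fP_1$. The measure $S$ has generating function $(1-u_2)A_{2,l}(z_1)$ in phase $(2,l+1)$, and is zero in the other phases. The coefficients of $A_{2,l}$ decay geometrically, because $r_1>1$. Hence
\begin{equation}\label{Smoments}
\sum|S|\varphi<\infty,\qquad\sum|S(n)|(1+n_1+|n_2|)<\infty,\qquad\sum S(n)=0.
\end{equation}
Let $f_\cS$ be the restriction of $f$ to $\cS$, and let $P_1^\circ$ be $P_1$ with the rows in $\cS$ set to zero. Then $f=S+f_\cS P_1+fP_1^\circ$. By \eqref{taubounds}, $f(P_1^\circ)^t\to0$ in the norm with weight $\varphi$. So
\begin{equation}\label{excursion}
f=(S+f_\cS P_1)\sum_{t\ge0}(P_1^\circ)^t.
\end{equation}
Restricting this identity to $\cS$ gives, for $|z|=r_2$,
\[
\big(1-\Lambda(z)\big)f_\cS(z)=\hat S(z),\qquad\text{where }\hat S(z)=\sum_nS(n)\,\E_n\big[z^{n_2(\tau)}\big].
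\]

By \eqref{taubounds} and \eqref{Smoments}, both $1-\Lambda$ and $\hat S$ are Laurent series $\sum_pc_pz^p$ with
\[
\sum_p|c_p|\big(r_2^p+|p|\big)<\infty,\qquad\sum_pc_p=0.
\]
Dividing such a series by $1-z$ gives the coefficients $\sum_{p'\le p}c_{p'}=-\sum_{p'>p}c_{p'}$. The quotient therefore belongs to the Banach algebra of Laurent series that converge absolutely on $r_2\le|z|\le1$. By Wiener's lemma, an element of this algebra without zeros in the annulus is invertible. Lemma~\ref{lem:Lambda} now shows that $f_\cS$ belongs to the algebra. In particular, $f_\cS$ is summable.

By \eqref{excursion}, \eqref{Smoments} and the first bound in \eqref{taubounds}, $f$ is summable as well. Under $P$ the empty states can be reached from every state, so there is only one recurrent class. A summable invariant measure is then a multiple of the stationary distribution.
\end{proof}

\section{Proof of Theorem~\ref{thm:N}}\label{app:N}

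Norms in this appendix refer to the space of measures with weight $r^n$.

\paragraph{Step 1: the matrices $I-P_J$ are invertible for $J\ne[N]$.}
Fix $j\notin J$, and let $c=s/(1-\rho)$. By stability $\lambda_ic<k_i$ for all $i$. So we can choose $c'>c$ such that $\lambda_ic'<k_i$ for all $i$ and
\begin{equation}\label{cprime}
b_j(k_j-\lambda_jc')\ge(1-\rho)(c'-c).
\end{equation}
Let $\tau_m$ be the duration of the first $m$ cycles under $P_J$. For a horizon of $t$ cycles, put
\[
u=\min_{0\le m\le m'\le t}\big(\tau_{m'}-\tau_m-(m'-m)c'\big)\le0.
\]
Within this horizon at most $k_it$ type-$i$ service times are used. By the strong law of large numbers, arrival counts and sums of consecutive service or switch-over times deviate from their means by $o(t)$. Here and below, $o(t)$ is an almost sure bound that depends only on the input sequences, and not on the initial state.

We claim that the number of services at $Q_i$ in the cycles $m+1,\dots,m'$ is at least $\lambda_i((m'-m)c'+u)-o(t)$. Each cycle before the first skipped slot of $Q_i$ in this range, or after the last one, contributes $k_i\ge\lambda_ic'$ services. Between these two slots $n_i$ moves from $0$ to $0$, so the number of services equals the number of arrivals. The complete cycles in between last at least $c'$ times their number, plus $u$. This proves the claim.

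At $Q_j$ the number of services is exactly $k_j(m'-m)$. Adding up the service and switch-over times, and using \eqref{cprime}, we find
\[
\tau_{m'}-\tau_m\ge(m'-m)\big(s+\rho c'+b_j(k_j-\lambda_jc')\big)+\rho u-o(t)\ge(m'-m)c'+\rho u-o(t).
\]
Hence $(1-\rho)u\ge-o(t)$, and so $\tau_t\ge tc'-o(t)$. By Fatou's lemma there is a $t$ such that $\E[\tau_t]\ge t(c+c')/2$ for all initial states.

The change $\Delta$ of $\sum_ib_in_i$ over these $t$ cycles has mean
\[
ts-(1-\rho)\E[\tau_t]\le-t(1-\rho)(c'-c)/2<0.
\]
Its absolute value has an exponential moment that is bounded uniformly in the initial state. For small $\varepsilon$ we therefore have $\|P_J^t\|=\sup\E[e^{\varepsilon\Delta}]<1$. So $I-P_J$ is invertible. By \eqref{recursion} and induction, so is every $F_J$ with $J\ne[N]$. We may take the same $t$ for all these $J$.

\paragraph{Step 2: the matrices $F_J-I$ belong to $\cC_J$.}
The definition of the classes shows that $\cC_J\cC_{J'}\subseteq\cC_{J\cup J'}$.

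Next, if $X\in\cC_J$ and $I+X$ is invertible, then $(I+X)^{-1}-I\in\cC_J$. To see this, conjugate $I+X$ by the bounded multiplier $\exp(\eta'\min(|n-n_0|,R))$. This changes it by $\O(\eta')$ in norm, uniformly in $n_0$ and $R$. For small $\eta'$ the conjugated inverses are thus uniformly bounded. Letting $R\to\infty$ shows that the weighted entries of $(I+X)^{-1}$ decay exponentially away from the diagonal. The inverse has the same shift invariance as $X$, and $(I+X)^{-1}-I=-X(I+X)^{-1}$. The assertion follows.

Call a family $(X_J)_{J\subseteq[N]}$ \emph{local} if $X_J=\sum_{J'\subseteq J}X^{J'}$ for matrices $X^{J'}\in\cC_{J'}$ that do not depend on $J$. The product $(X_JX'_J)$ of two local families is local. By \eqref{slot}, and because $\varepsilon$ is small, the family $X_J=I-P_J$ is local.

Now go through the subsets $J'\ne[N]$ in the order of the enumeration. At the step for $J'$, multiply $X_J$ on the right by $F_{J'}^{-1}$ for every $J\supseteq J'$. By \eqref{recursion}, just before this step we have $X_{J'}=F_{J'}$, and $X_J=I$ for all $J\subsetneq J'$. If the family is local at that moment, then M\"obius inversion gives $F_{J'}-I\in\cC_{J'}$. The family of multipliers $I+1_{\{J'\subseteq J\}}(F_{J'}^{-1}-I)$ is then local, so the new family is local again. By induction, $F_J-I\in\cC_J$ for all $J\ne[N]$. After the last step, the same inversion gives $F_{[N]}-I\in\cC_{[N]}$.

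The weighted entries of $y$ decay exponentially, and so does $r^{-n}$ on $\Z_+^N$. Hence $M-I\in\cC_{[N]}$.

\paragraph{Step 3: identification of the solution.}
Write $P=P_{[N]}$. From a state $n\in\Z_+^N$ with $n_j>k_jt$ for some $j$, the matrices $P^t$ and $P_{[N]\setminus\{j\}}^t$ have the same row. Step~1 therefore gives a geometric drift condition for $r^n$ outside a finite subset of $\Z_+^N$. It follows that $\sum_n\pi(n)r^n<\infty$. Since $\pi(I-P)=0$ and $\pi$ has mass one, $\pi M=y$.

Suppose that $fM=0$, and let $a=\sum_{n\in\Z_+^N}f(n)$. Since $Z_{[N]}$ is invertible, $f=fP-a\chi$, where $\chi$ is now the unit mass at $0$. The set $\{n_j<0\}$ cannot be entered from outside, and within it $P$ is dominated by $P_{[N]\setminus\{j\}}$. The restriction $f_j$ of $f$ to this set thus satisfies $|f_j|\le|f_j|P^t_{[N]\setminus\{j\}}$. By Step~1, $f_j=0$.

So $f$ is supported on $\Z_+^N$, and it is summable because all $r_i>1$. Comparing total masses in $f=fP-a\chi$ gives $a=0$. Then $f$ is a multiple of $\pi$ with mass zero, so $f=0$. Hence $\det M\ne0$, and Cramer's rule applied to $\pi M=y$ completes the proof. \hfill$\square$

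\begin{thebibliography}{99}

\bibitem{rouche}
I.~J.~B.~F. Adan, J.~S.~H. van Leeuwaarden, and E.~M.~M. Winands.
On the application of Rouch\'e's theorem in queueing theory.
\emph{Operations Research Letters}, 34:355--360, 2006.

\bibitem{blanc}
J.~P.~C. Blanc.
An algorithmic solution of polling models with limited service disciplines.
\emph{IEEE Transactions on Communications}, 40:1152--1155, 1992.

\bibitem{traffic}
M.~A.~A. Boon, I.~J.~B.~F. Adan, E.~M.~M. Winands, and D.~G. Down.
Delays at signalised intersections with exhaustive traffic control.
\emph{Probability in the Engineering and Informational Sciences}, 26:337--373, 2012.

\bibitem{bw}
M.~A.~A. Boon and E.~M.~M. Winands.
Heavy-traffic analysis of $k$-limited polling systems.
arXiv:1408.0149, 2014.

\bibitem{bw2}
M.~A.~A. Boon and E.~M.~M. Winands.
Critically loaded $k$-limited polling systems.
arXiv:1505.04996, 2015.

\bibitem{bw3}
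M.~A.~A. Boon and E.~M.~M. Winands.
Open problems for critically loaded $k$-limited polling systems.
\emph{Queueing Systems}, 100:281--283, 2022.

\bibitem{borstboxma}
S.~C. Borst and O.~J. Boxma.
Polling: past, present, and perspective.
\emph{TOP}, 26:335--369, 2018.

\bibitem{borst}
S.~C. Borst, O.~J. Boxma, and H.~Levy.
The use of service limits for efficient operation of multistation single-medium communication systems.
\emph{IEEE/ACM Transactions on Networking}, 3:602--612, 1995.

\bibitem{boxmagroenendijk}
O.~J. Boxma and W.~P. Groenendijk.
Two queues with alternating service and switching times.
In \emph{Queueing Theory and its Applications}, pages 261--282. North-Holland, 1988.

\bibitem{bkk}
O.~J. Boxma, O.~Kella, and K.~M. Kosi\'nski.
Queue lengths and workloads in polling systems.
\emph{Operations Research Letters}, 39:401--405, 2011.

\bibitem{changdown}
W.~Chang and D.~G. Down.
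Exact asymptotics for $k_i$-limited exponential polling models.
\emph{Queueing Systems}, 42:401--419, 2002.

\bibitem{cohenboxma}
J.~W. Cohen and O.~J. Boxma.
The $M/G/1$ queue with alternating service formulated as a Riemann-Hilbert problem.
In \emph{Performance '81}, pages 181--189, 1981.

\bibitem{douglashowe}
R.~G. Douglas and R.~Howe.
On the $C^*$-algebra of Toeplitz operators on the quarter-plane.
\emph{Transactions of the American Mathematical Society}, 158:203--217, 1971.

\bibitem{eisenberg}
M.~Eisenberg.
Two queues with alternating service.
\emph{SIAM Journal on Applied Mathematics}, 36:287--303, 1979.

\bibitem{fayolleraschel}
G.~Fayolle and K.~Raschel.
About a possible analytic approach for walks in the quarter plane with arbitrary big jumps.
arXiv:1406.7469, 2014.

\bibitem{fricker}
C.~Fricker and M.~R. Ja\"ibi.
Monotonicity and stability of periodic polling models.
\emph{Queueing Systems}, 15:211--238, 1994.

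\bibitem{ggk}
I.~Gohberg, S.~Goldberg, and N.~Krupnik.
\emph{Traces and Determinants of Linear Operators}.
Birkh\"auser, 2000.

\bibitem{keilson}
J.~Keilson.
\emph{Green's Function Methods in Probability Theory}.
Griffin, 1965.

\bibitem{lee}
D.-S. Lee.
A two-queue model with exhaustive and limited service disciplines.
\emph{Stochastic Models}, 12:285--305, 1996.

\bibitem{ozawa}
T.~Ozawa.
Alternating service queues with mixed exhaustive and $K$-limited services.
\emph{Performance Evaluation}, 11:165--175, 1990.

\bibitem{resing}
J.~A.~C. Resing.
Polling systems and multitype branching processes.
\emph{Queueing Systems}, 13:409--426, 1993.

\bibitem{strang}
G.~Strang.
Toeplitz operators in a quarter-plane.
\emph{Bulletin of the American Mathematical Society}, 76:1303--1307, 1970.

\bibitem{vanvuuren}
M.~van Vuuren and E.~M.~M. Winands.
Iterative approximation of $k$-limited polling systems.
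\emph{Queueing Systems}, 55:161--178, 2007.

\bibitem{weinberg}
S.~Weinberg.
Systematic solution of multiparticle scattering problems.
\emph{Physical Review}, 133:B232--B256, 1964.

\bibitem{winands}
E.~M.~M. Winands, I.~J.~B.~F. Adan, G.~J. van Houtum, and D.~G. Down.
A state-dependent polling model with $k$-limited service.
\emph{Probability in the Engineering and Informational Sciences}, 23:385--408, 2009.

\bibitem{yakubovsky}
O.~A. Yakubovsky.
On the integral equations in the theory of $N$ particle scattering.
\emph{Soviet Journal of Nuclear Physics}, 5:937--942, 1967.

\end{thebibliography}

\end{document}
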